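# Exact, state-dependent Kibble-Zurek exponents of the non-Hermitian Aubry-André model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine rigorously how a localized state of the non-reciprocal Aubry-André chain responds to a slow ramp through its delocalization point. We treat a ramp of the non-reciprocity at any potential strength $\lambda>1$, and a ramp of the potential in the unidirectional chain. At ramp rate $R$, the ground state reaches the critical point with width $R^{-1/3+o(1)}$. For almost every phase of the potential, every eigenstate instead reaches it with width $R^{-1/2+o(1)}$. Kibble-Zurek scaling therefore holds with $\nu=1$, but the dynamic exponent is $z=2$ for the ground state and $z=1$ for typical excited states. We also express the ground-state exponent $s$ of the inverse participation ratio exactly through moments of Sudler's sine product, which proves that it is independent of the non-reciprocity.

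## I. Introduction

A quasiperiodic potential can produce a sharp localization transition in one dimension, as the Aubry-André (AA) model shows [1]. Non-reciprocal hopping acts as an imaginary gauge field $g$ [2] and moves the transition to $\lambda=e^g$ [3].

Slow passage through such a transition is usually described by Kibble-Zurek scaling (KZS), in which the localization length freezes at $R^{-1/r}$ with $r=z+1/\nu$. This was studied for the Hermitian AA model in Ref. [4]. For the non-reciprocal model, Zhai, Huang and Yin [5] fitted $\nu=1$, $z=2$ and $s=0.1197$. From two further initial states they concluded that excited states share these exponents. Later work treated disorder [6,7] and gain and loss [8], and Ref. [8] still lists this single set of exponents for the non-reciprocal chain. These studies test a scaling ansatz numerically.

Here we derive the exponents from the Schrödinger equation for two linear ramps. The ground-state value $r=3$ is confirmed. Its extension to all excited states fails for both ramps, since typical states have $r=2$.

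We use several earlier ideas. Longhi related a time-dependent imaginary gauge field to an imaginary potential gradient [9] and solved the static unidirectional chain [10]. Ketoja and Satija found by renormalization that the fluctuations of localized AA states are governed by the strong-coupling limit [11]. Lemma 2 supplies the form of that statement which we need. The main new steps are a determinant inequality for the driven state and an exact solution of the potential ramp.

Section II introduces the model and proves the static estimates. Section III states and proves the scaling laws. Section IV summarizes the results and their limits.

## II. The model and its static properties

### A. The model and two classes of states

On the infinite chain, let
$$
(H\psi)_n=-J_R\psi_{n-1}-J_L\psi_{n+1}-\lambda V(\theta+n\gamma)\psi_n,\qquad V(x)=2\cos2\pi x. \tag{1}
$$
The phase of Ref. [5] is $\phi=\theta-\frac12$. With $p_n=|\psi_n|^2/\|\psi\|^2$ and $n_c=\sum np_n$, the observables are the localization length and the inverse participation ratio,
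$$
\xi^2=\sum_{n>n_c}(n-n_c)^2p_n,\qquad {\rm IPR}=\sum_np_n^2 .
$$

For a real number $x$, $\|x\|$ is its distance to $\mathbb Z$. We assume $\|j\gamma\|\ge c/|j|$ for $j\neq0$, which holds for every quadratic irrational, including the golden mean. The letter $q$ denotes a continued-fraction denominator of $\gamma$. Successive denominators have bounded ratios.

We consider two classes of states and set $r=z+1$ in each.

- **Edge class, $z=2$:** $\theta=0$.
- **Bulk class, $z=1$:** for all $j\in\mathbb Z$,
$$
\|2\theta+j\gamma\|\ge \frac{c}{(1+|j|)\ln^2(2+|j|)} . \tag{2}
$$

By the Borel-Cantelli lemma, Eq. (2) holds for almost every $\theta$. Positive constants $c,C$ may depend on the fixed parameters and on the chosen state, but never on $n$, $R$ or time. The symbol $\asymp$ means equality up to such constants.

For $J_{R,L}=e^{\pm g}$ we have $H=e^{gX}H_0e^{-gX}$, where $X$ is the position and $H_0$ is the Hermitian AA operator. We use the following known facts for $\lambda>1$, from Ref. [12] for the bulk class and Ref. [13] for the edge class. The spectrum of $H_0$ is pure point. Every bounded solution of $H_0u=Eu$ obeys $|u_n|\le\lambda^{-|n|+o(|n|)}$. At an eigenvalue, every solution is at most $\lambda^{|n|+o(|n|)}$.

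The ground state belongs to the edge class. To see this, take $\theta=0$ on a ring of length $q$, with $\gamma$ replaced by its convergent. The ground state and its Fourier transform are both positive by the Perron-Frobenius theorem, so $0<u_n\le u_0=1$. A limit $q\to\infty$ gives a bounded positive solution. It decays by the facts above, and is therefore the ground state of $H_0$.

### B. Sine products

Define
$$
Q(x)=V(\theta)-V(x),\qquad Q_j=Q(\theta+j\gamma)=4\sin(\pi j\gamma)\sin\pi(2\theta+j\gamma),
$$
$$
a_n=\prod_{j=1}^n|Q_j|^{-1},\qquad S_p(N)=\sum_{0\le n\le N}a_n^p .
$$
The next estimate is of a type familiar from Ref. [14].

**Lemma 1.** If $I$ consists of $q$ consecutive integers and $d=\min_{j\in I}\|x+j\gamma\|$, then $d\le2/q$ and
$$\prod_{j\in I}|2\sin\pi(x+j\gamma)|\asymp qd$$
uniformly in $x$.

*Proof.* Write $\gamma=p/q+\beta/q^2$ with $|\beta|<1$. The points lie within $1/q$ of an equally spaced grid, so $d\le2/q$. Relabel so that the minimum occurs at $j=0$ and $|x|=d$.

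For $j\ne0$ take $m\equiv jp \pmod q$ in $(-q/2,q/2]$. Then $x+j\gamma\equiv(m+e_m)/q$, where $e_m=qx+\beta j/q$ is bounded. Also $\|x+j\gamma\|\ge\|j\gamma\|/2\ge c/q$. This bound for small $|m|$, and Taylor's formula for the others, give
$$
\ln\Big|\sin\frac{\pi(m+e_m)}q\Big|=\ln\Big|\sin\frac{\pi m}q\Big|+\frac{\pi e_m}{q}\cot\frac{\pi m}q+O(m^{-2}).
$$
The first terms contribute $\prod_{m\neq0}|2\sin(\pi m/q)|=q$.

In the second terms, $e_m={\rm const}+\beta(\{mp'/q+{\rm const}\}-\frac12)$ with $pp'\equiv1\pmod q$. The constant part cancels because the cotangent is odd. Up to sign, $p'$ is the preceding denominator, so $p'/q$ has bounded partial quotients. By Koksma's inequality the sawtooth has partial sums $O(\ln(|m|+1))$. Summation by parts bounds the total by $C\sum m^{-2}\ln(m+1)<\infty$. ∎

Any $h$ consecutive integers split into $O(\ln(h+1))$ such blocks, so their sine product is at most $Ch^C$. It is also at least $ch^{-C}$ times its smallest factor. For this, extend the interval to a block of length $q\le Ch$ and divide by the added factors, setting the smallest factor aside if it is among them.

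The two sines in $Q_j$ coincide in the edge class. In the bulk class, Eq. (2) shows that their minima over $h$ sites cannot both be below $ch^{-2}$. Hence, for $0\le m<n$ and $h=n-m$,
$$
ch^{-C}\min_{m<j\le n}|Q_j|\le a_m/a_n\le Ch^C. \tag{3}
$$
In particular, $a_n$ and $1/a_n$ are polynomially bounded. Lemma 1 and Eq. (2) also give
$$
c\le a_{n+q}/a_n\le C\ln^2(q+1)\qquad\text{for }0\le n=O(q). \tag{4}
$$
Finally, the points $j\gamma$ with $j\le n$ are $c/n$-separated, so
$$
\sum_{j=1}^n|Q_j|^{-1}\le Cn^z\ln^2(n+2). \tag{5}
$$
All these bounds hold equally for $-\theta$.

### C. Static profile of an eigenstate

Fix $\lambda>1$ and a real normalized eigenstate $H_0u=Eu$. Let $w$ be a second solution with $u_nw_{n+1}-u_{n+1}w_n=1$.

**Lemma 2.** For $n\ge1$, $|u_n|\le CU_n$ and $|w_n|\le CW_n$, where
$$
U_n=\sum_{m\ge n}\lambda^{-m}a_m,\qquad W_n=\sum_{0\le m<n}\lambda^m/a_m .
$$

*Proof.* **Step 1: an ansatz.** Let $H_0(x)$ be the operator at phase $x$. Define $\Pi_n(x)$ for all $n\in\mathbb Z$ by $\Pi_0=1$ and $\Pi_n=Q(x+n\gamma)\Pi_{n-1}$. For a function $B$, put
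$$f_n[B](x)=\lambda^{-n}B(x+n\gamma)/\Pi_n(x).$$
Then $(E-H_0(x))f[B]=\lambda f[\mathcal LB]$, where
$$
\mathcal LB(x)=\frac{B(x+\gamma)}{\lambda^2Q(x+\gamma)}+Q(x)B(x-\gamma)+\Big(\frac E\lambda+V(x)\Big)B(x).
$$
We look for a zero of $\mathcal L$ among the series
$$
B(x)=\sum_{k\ge1}\frac{T_k(x+k\gamma)}{Q(x+k\gamma)}, \tag{6}
$$
where the $T_k$ are trigonometric polynomials of degree at most one that decay exponentially in $k$.

Let $\rho_k=T_k \bmod Q$. This denotes the values at $\pm\theta$ in the bulk class, and the value and derivative at $0$ in the edge class. The $\rho_k$ determine $B$ up to a constant. Since $|Q(x+iy)|\ge|Q(x)|$ for real $x,y$, they can be recovered from vertical limits of $B$ in either half-plane.

The operator $\mathcal L$ preserves the form (6). It maps each term to a rational function of $e^{2\pi ix}$ that is bounded at $\pm i\infty$, because $Q+V$ is constant. Expanding that function in partial fractions costs at most a power of $k$. For $k\ge2$, the $k$th polar part of $\mathcal LB$ is
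$$
\frac{\rho_{k-1}}{\lambda^2Q(x-(k-1)\gamma)}+Q(x-k\gamma)\rho_{k+1}+\Big(\frac E\lambda+V(x-k\gamma)\Big)\rho_k \mod Q. \tag{7}
$$

There is a decaying solution $Y$ of $H_0(x)Y=EY \bmod Q$. In the bulk class, take $Y_n(\pm\theta)=u_{\pm n}$. In the edge class, take $Y=u+xu'$, where $(H_0-E)u'=F:=-\partial_xH_0(0)u$. Explicitly,
$$u_n'=u_n\sum_{m=1}^nw_mF_m+w_n\sum_{m>n}u_mF_m,$$
with the first sum oriented for $n<0$. The state $u$ has definite parity, so $\sum u_mF_m=0$. Thus $|u'_n|\le\lambda^{-|n|+o(|n|)}$ on both sides.

Expression (7) vanishes if
$$
\rho_k=\varrho\,\lambda^{-k}Y_{-k}\Big/\prod_{j=1}^{k-1}Q(x-j\gamma),
$$
with $\varrho \bmod Q$ arbitrary. These coefficients are $O(\lambda^{-3k/2})$. Together with the additive constant, they give a three-dimensional space $\mathcal C$. The operator $\mathcal L$ maps $\mathcal C$ into the three-dimensional space of series having only a $k=1$ term.

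**Step 2: this map has a kernel.** Suppose it is bijective. The coefficient of $\rho_{k-1}$ in Eq. (7) is invertible. By induction on the largest $k$, every finite series then lies in the range of $\mathcal L$. This includes $D_k(x)=\cot\pi(x+\theta+k\gamma)$ for $k\ge1$.

Summation by parts shows that the convergent functional $\Lambda(B)=\sum_nu_nf_n[B](\theta+i0)$ vanishes on that range. However,
$$
\Lambda(D_k)=\sum_{n\ge0}\frac{u_n\lambda^{-n}}{\Pi_n(\theta)}\cot\pi(2\theta+(n+k)\gamma).
$$
Fix $m\ge0$ with $u_m\ne0$, and choose $1\le k\le q$ with $\|2\theta+(m+k)\gamma\|\le2/q$. The $m$th term diverges as $q\to\infty$. Every other cotangent is at most $C(n+1)^C$, uniformly in $q$. For $|n-m|\le cq$ this follows from the spacing of the orbit, and otherwise from $k=O(n)$. So $\Lambda(D_k)\neq0$ for large $q$, a contradiction.

We can therefore fix a nonzero $B\in\mathcal C$ with $\mathcal LB=0$. Write $f=f[B]$.

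**Step 3: a second solution.** In the upper half-plane, let $e^{2\pi imx}$ be the lowest Fourier mode of $B$. The mode $m-1$ of $\mathcal LB=0$ gives $e^{-2\pi im\gamma}=1$, so $m=0$. Hence $B(i\infty)\neq0$, and likewise $B(-i\infty)\ne0$.

Since $V$ is even, $\tilde f_n(x)=\lambda^n\Pi_{n-1}(x)B(-x-n\gamma)$ is also a solution. The Wronskian $f_n\tilde f_{n+1}-f_{n+1}\tilde f_n$ equals $\Omega(x+n\gamma)$, where
$$
\Omega(x)=\lambda B(x)B(-x-\gamma)-\frac{B(x+\gamma)B(-x)}{\lambda Q(x)Q(x+\gamma)} .
$$
Thus $\Omega$ has periods $1$ and $\gamma$. It is holomorphic in each half-plane, so it is the constant $\lambda B(i\infty)B(-i\infty)\ne0$.

**Step 4: evaluation at $\theta$.** Fix a large $A$. For large $n$, choose a radius $\eta\in[n^{-A},2n^{-A}]$ such that the circle $|x-\theta|=\eta$ stays at distance $c\eta/(1+k^2)$ from every point $\pm\theta+k\gamma$ modulo one. Such a radius exists because $\sum(1+k^2)^{-1}<\infty$.

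On this circle, $Q(x+j\gamma)=Q_j(1+O(n^{C-A}))$ for $0<|j|\le n^2$, and terms of Eq. (6) with $k\ge n$ are exponentially small. Therefore
$$
B(x+m\gamma)=B(\theta+m\gamma)+O(n^{C-A})\qquad(0\le m\le n+1),
$$
$$
|B(-x-m\gamma)|\le C+C\sum_{1\le k<m}\frac{\lambda^{-3k/2}}{|Q_{m-k}|}\qquad(m=n,n+1).
$$

The solution $f(\theta+i0)$ decays to the right, so it is a multiple of $u$. The multiple is nonzero, since otherwise $\Omega=O(n^{C-A})\to0$. Equation (3) gives $a_n/|Q_{n+k}|\le Ck^Ca_{n+k}$, and Eq. (6) then yields $|u_n|\le CU_n$.

Next fix $m\ge0$ with $u_m\ne0$. The solution $(f_m\tilde f_n-f_n\tilde f_m)/\Omega$ takes the values $0,1$ at $n=m,m+1$, so it is entire in $x$. On the circle its second term is exponentially small. Its first term is at most $CW_n$, because Eq. (3) gives $1/(a_{n-1}|Q_{n-k}|)\le Ck^C/a_{n-k-1}$. The maximum principle transfers this bound to $x=\theta$, where this solution and $u$ span all solutions. ∎

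Put $\omega_m=\sum_{j\ge1}e^{-c|j-m|}/|Q_j|$ with $c$ small. Applying Eq. (3) to $W_mU_n=\sum_{i<m,\,j\ge n}\lambda^{i-j}a_j/a_i$, and then Eq. (5), gives
$$
W_mU_n\le Ce^{-c(n-m)}\omega_m\quad(m\le n),\qquad \sum_{m=1}^n\omega_m\le Cn^z\ln^2(n+2). \tag{8}
$$

## III. Kibble-Zurek scaling

### A. The ramps and the scaling laws

We measure the distance from the transition by $\varepsilon=\ln(\lambda/J_R)$.

**Ramp of the non-reciprocity.** Fix any $\lambda>1$ and any eigenstate $u$ of $H_0$. Let $g(t)=\ln\lambda+Rt$, so that $\varepsilon=-Rt$. If
$$
(H_0-iRX)\chi=\mathcal E\chi, \tag{9}
$$
then $\psi(t)=e^{-i\mathcal Et}e^{g(t)X}\chi$ solves $i\partial_t\psi=H\psi$ exactly. Section III B constructs such a $\chi$ with $\|e^{gX}(\chi-u)\|=O(R)$ for every fixed $|g|<\ln\lambda$. This is the adiabatic solution attached to $u$. At any fixed point of the localized phase it equals the instantaneous eigenstate up to $O(R)$.

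**Ramp of the potential.** Take $J_R=1$, $J_L=0$ and $\lambda(t)=1-Rt$. This is the ramp of Ref. [5] in the limit of large $g$. The particle starts at site $0$ at $t=-\infty$, where that state is an exact eigenstate. For $\theta=0$ it is the ground state.

**Theorem.** Take either ramp and either class. Fix $C_0>0$ and put $\kappa=\max(\varepsilon,R^{1/r})$. As $\kappa\to0$ with $\varepsilon\ge-C_0R^{1/r}$,
$$
\xi=\kappa^{-1+o(1)},\qquad {\rm IPR}=\kappa^{o(1)}\,\frac{S_4(1/\kappa)}{S_2(1/\kappa)^2}. \tag{10}
$$
In the edge class with $\gamma$ a quadratic irrational, ${\rm IPR}=\kappa^{s+o(1)}$, where
$$
s=2\tau_4-\tau_8,\qquad \tau_p=\lim_{N\to\infty}\frac{\ln\sum_{n\le N}P_n^p}{\ln N},\qquad P_n=\prod_{j=1}^n|2\sin\pi j\gamma| . \tag{11}
$$

The static case $R=0$ is included and gives $\nu=1$. At the critical point the theorem gives, up to factors $R^{o(1)}$:

| State | $z$ | $\xi$ | IPR |
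|---|---|---|---|
| Ground state | 2 | $R^{-1/3}$ | $R^{s/3}$ (quadratic $\gamma$) |
| Any eigenstate at almost every $\theta$ | 1 | $R^{-1/2}$ | static value at $\varepsilon=R^{1/2}$ |

The mechanism is that the ramp damps site $n$ at a rate of order $Rn$. This matters once $Rn$ exceeds the smallest detuning within distance $n$, which is about $n^{-z}$.

The proof rests on two profile estimates. Drop the site-independent prefactor of $\psi$ and write $\psi_n=e^{-\varepsilon n}y_n$. Let $y_n^0$ be the value of $y_n$ at $R=0$, and let $\vartheta_n=R(n+1)^r\ln^2(n+2)$. We show that, for $n\ge0$,
$$
|y_n|\le C(1+\vartheta_n)\,\hat a_n\exp\big[-cn\min(1,Rn)^{1/z}\big], \tag{12}
$$
$$
|y_n-y_n^0|\le C\vartheta_n(1+\vartheta_n)\,\hat a_n . \tag{13}
$$
Here $\hat a_n=\lambda^nU_n$ for the first ramp and $\hat a_n=a_n$ for the second.

### B. Ramp of the non-reciprocity

In this case $y_n=\lambda^n\chi_n$. We solve Eq. (9) on each half-line and then match the two solutions.

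**Half-line problem.** Let $\bar n=\sum nu_n^2$, and let $\mathcal E$ lie in the disk $|\mathcal E-E+iR\bar n|\le R^{3/2}$. Equation (9) reads $(H_0-E-Z)\chi=0$, with $Z_m=\mathcal E-E+iRm$. Fix $n_0>|\bar n|+1$ with $u_{n_0}\neq0$. For $m>n_0$,
$$
Z_m=i|Z_m|e^{-i\alpha_m},\qquad |Z_m|\asymp Rm,\qquad \cos\alpha_m\ge1-CR .
$$
For a matrix $K$ with ${\rm Im}\,K=(K-K^\dagger)/2i\ge0$, the Hermitian part of $e^{i\alpha}-iK$ is $\cos\alpha+{\rm Im}\,K$. Consequently,
$$
\text{every singular value of }e^{i\alpha}-iK\text{ is at least }1-CR. \tag{14}
$$

Take a large $b$ with $u_b\ne0$. Let $M$ be the restriction of $H_0-E$ to $(n_0,b]$, with $u_{b+1}/u_b$ subtracted from its last diagonal entry. Choose $w$ with $w_{n_0}=0$. Then $G=M^{-1}$ is real symmetric, with $G_{mn}=w_mu_n$ for $m\le n$. Define
$$
\chi=u_{n_0}(M-Z)^{-1}\delta_{n_0+1},\qquad\text{so that}\qquad \chi=u+GZ\chi . \tag{15}
$$
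The inverse exists by Eq. (14), applied to $|Z|^{1/2}G|Z|^{1/2}$.

Fix $n_0<n<b$, and split $Z=Z_\le+Z_>$ into sites $\le n$ and $>n$. Let $\chi'$ be given by Eq. (15) with $Z_>$ in place of $Z$.

**Damping beyond site $n$.** Equation (14) gives $\||Z_>|^{1/2}\chi'\|\le2\||Z_>|^{1/2}u\|$. The Cauchy-Schwarz inequality, Lemma 2 and Eq. (8) then give
$$
|\chi_n'|\le|u_n|+2|w_n|\sum_{m>n}|Z_m|u_m^2\le C(1+\vartheta_n)U_n, \tag{16}
$$
where we used that $U_m$ decreases.

**Damping up to site $n$.** For a tridiagonal matrix, the cofactor in Cramer's formula for $\chi_n$ involves only sites beyond $n$. Hence
$$
|\chi_n|=|\chi'_n|\,\Big|\frac{\det(M-Z_>)}{\det(M-Z)}\Big|=\frac{|\chi'_n|}{|\det(e^{i\alpha}-iK)|}, \tag{17}
$$
where $K=|Z_\le|^{1/2}(M-Z_>)^{-1}|Z_\le|^{1/2}$ acts on $(n_0,n]$. Since ${\rm Im}\,Z_>\ge0$, we have ${\rm Im}\,K\ge0$, so Eq. (14) applies. We now show that many singular values are large.

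Put $\delta=c_1\min(1,Rn)^{1/z}$ with $c_1$ small. Consider the integers $m$ for which $m\gamma\equiv x_m$ modulo one, with $|x_m|\le\delta$. Their gaps lie between $c/\delta$ and $C/\delta$.

Around each such $m$, place a translate of $u$ in the bulk class, or of $u+x_mu'$ in the edge class. Truncate it at distance $c/(3\delta)$. The potential near $m$ is that of $H_0(\theta+x_m)$, and the truncation error is exponentially small in $1/\delta$. Each resulting vector $h$ therefore satisfies
$$
\|(H_0-E)h\|\le C\delta^z\|h\|\le Cc_1^zRn\,\|h\| .
$$
The supports are separated, so the same bound holds on the span of these vectors. At least $cn\delta-C$ of them are supported inside $(n/2,n)$ and to the right of $n_0+1$.

For $h$ in their span, put $v=|Z_\le|^{-1/2}(H_0-E)h$. Then $Kv=|Z_\le|^{1/2}h$, and $|Z_m|\asymp Rn$ on the supports. For small $c_1$ this gives $\|Kv\|\ge4\|v\|$. Thus $e^{i\alpha}-iK$ has at least $cn\delta-C$ singular values of size $3$ or more, and
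$$
|\det(e^{i\alpha}-iK)|\ge3^{cn\delta-C}(1-CR)^n\ge c\exp\big[cn\min(1,Rn)^{1/z}\big].
$$
With Eqs. (16) and (17), this proves Eq. (12).

Now insert Eq. (12) into Eq. (15). This gives
$$
|\chi_n-u_n|\le CU_n\sum_{n_0<m\le n}Rm(1+\vartheta_m)W_mU_m+C\sum_{m>n}Rm(1+\vartheta_m)W_nU_m^2 .
$$
By Eq. (8), the right side is at most $C\vartheta_n(1+\vartheta_n)U_n$. This is Eq. (13).

**Matching.** The bounds are uniform in $b$ and $\mathcal E$. Montel's theorem gives a limit $\chi^+$ along a sequence $b\to\infty$, analytic in $\mathcal E$. Extend it to the left by Eq. (9), with $\chi^+_{n_0}=u_{n_0}$. Reflection and complex conjugation give the same estimates for a solution $\chi^-$ decaying to the left. Both solutions equal $u+O(R)$ at fixed sites.

Write $[f,h]=f_0h_1-f_1h_0$. Summation by parts gives
$$
[u,\chi^+]=\sum_{m\ge1}Z_mu_m\chi^+_m,\qquad[\chi^-,u]=\sum_{m\le0}Z_mu_m\chi^-_m .
$$
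Using Eq. (13), we obtain
$$
[\chi^-,\chi^+]=\sum_mZ_mu_m^2+O(R^2)=\mathcal E-E+iR\bar n+O(R^2).
$$
By Rouché's theorem this vanishes somewhere in the disk. There $\chi^+=(1+O(R))\chi^-$, and $\chi=\chi^+$ solves Eq. (9) on the whole chain. Equation (13) and its mirror image give $\|e^{gX}(\chi-u)\|=O(R)$ for fixed $|g|<\ln\lambda$. They also show that $\psi_n$ decays exponentially for $n<0$, uniformly near the transition.

### C. Ramp of the potential

Remove the phase $\exp[iV(\theta)\int\lambda\,dt]$ and set $\sigma=\lambda^2/2R$. Then $\psi_n=0$ for $n<0$, $\psi_0=1$, and
$$
(Q_n+i\partial_\sigma)\psi_n=\psi_{n-1}/\lambda,\qquad \frac1\lambda=\int_0^\infty\frac{e^{-\sigma x}\,dx}{\sqrt{2\pi Rx}} .
$$
On $e^{-\sigma x}$, the operator $Q_n+i\partial_\sigma$ acts as $Q_n-ix$. The integrand, multiplied by $\lambda$, is the probability density of $R\lambda^{-2}$ times a squared standard Gaussian. Iterating gives the exact solution
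$$
\psi_n(t)=\lambda^{-n}\,\mathbb E\prod_{k=1}^n\frac1{Q_k-iR\lambda^{-2}\Gamma_k},\qquad\Gamma_k=\zeta_1^2+\dots+\zeta_k^2, \tag{18}
$$
where the $\zeta_j$ are independent standard Gaussians.

Each $\psi_n$ with $n\ge1$ tends to zero as $t\to-\infty$. This determines it uniquely from $\psi_{n-1}$, because homogeneous solutions have constant modulus.

Take $\frac12\le\lambda\le2$. For real $x_k$ we have $|\prod(1-ix_k)^{-1}-1|\le\sum|x_k|$. Since $\mathbb E\Gamma_k=k$,
$$|y_n-y_n^0|\le Ca_nRn\sum_{k\le n}|Q_k|^{-1}.$$
Equation (5) turns this into Eq. (13).

No factor in Eq. (18) exceeds $1/|Q_k|$ in modulus. By the Chernoff bound, $\Gamma_k\ge n/4$ for all $k\ge n/2$, except with probability $e^{-cn}$. Since $|Q_k|\le C\|k\gamma\|^z$, at least $cn\min(1,Rn)^{1/z}-C$ sites in $[n/2,n]$ have $|Q_k|\le Rn/16$. Outside the exceptional event, each of them reduces the modulus by a factor of at least $\sqrt2$. This proves Eq. (12).

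### D. From the profile to the exponents

Put $N=1/\kappa$ and $\ell=\ln N$, so that $R\le N^{-r}$. Let $p\in\{2,4\}$.

**Upper bound.** Either $\varepsilon=1/N$, or $R=N^{-r}$ and $\varepsilon\ge-C_0/N$. In both cases, for large $N$,
$$-\varepsilon n-cn\min(1,Rn)^{1/z}\le C-n/N.$$
Equation (12) therefore gives
$$
|\psi_n|\le C\ell^2\hat a_ne^{-n/2N}\qquad(n\ge0). \tag{19}
$$
Sites beyond $N\ell^2$ contribute less than any inverse power of $N$ to every moment. The sequence $\hat a$ is the convolution of $a$ with an exponentially decaying kernel, so
$$
\sum_n|\psi_n|^p\le\ell^CS_p(2N\ell^2). \tag{20}
$$

**Lower bound.** Let $N_1=N/\ell^A$ with $A$ large, so that $\vartheta_m\le C\ell^{2-A}$ for $m\le2N_1$. We claim that every $0\le n\le N_1$ has a site $m\in[n,n+11\ell^2]$ with
$$
|\psi_m|\ge\ell^{-C}a_n. \tag{21}
$$
For the potential ramp, Eq. (13) gives this with $m=n$.

For the other ramp, each sine in $Q_j$ is below $\ell^{-3}$ at no more than one site of $(n,n+10\ell^2]$. This window therefore contains an interval $|j-m|\le\ell^2$ on which $|Q_j|\ge\ell^{-6}$. By Eq. (3),
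$$
U_m\le\ell^C\lambda^{-m}a_m,\qquad W_{m+1}\le\ell^C\lambda^m/a_m,\qquad a_m\ge\ell^{-C}a_n .
$$
Terms outside the interval carry a factor $\lambda^{-\ell^2}$ and are negligible. Since $u$ and $w$ have unit Wronskian, one of $|y^0_m|$ and $|y^0_{m+1}|$ is at least $\ell^{-C}a_m$. For large $A$, Eq. (13) transfers this bound to $y$. As $e^{-\varepsilon m}\ge c$, Eq. (21) follows.

Each site $m$ serves at most $C\ell^2$ values of $n$. Hence
$$
\sum_n|\psi_n|^p\ge\ell^{-C}S_p(N_1). \tag{22}
$$

**Inverse participation ratio.** For $N'\le2N\ell^2$, let $q$ be the largest denominator not exceeding $N'$. Equation (4) gives $S_p(N'+q)\le\ell^CS_p(N')$. Going from $N_1$ to $2N\ell^2$ takes $O(\ln\ell)$ such steps, at a total cost $\ell^{O(\ln \ell)}=N^{o(1)}$. Equations (20) and (22) thus give $\sum|\psi_n|^p=N^{o(1)}S_p(N)$. This is the second statement of Eq. (10).

**Localization length.** Equation (19) and the decay for $n<0$ give $\xi\le CN\ell^2$.

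For the reverse bound, choose $q\asymp N_1$ with $2q\le N_1$. By Eq. (4), the sum of $a_n^2$ over $[q,4q/3]$ is at least $cS_2(q/3)$. By Eq. (21), the $11\ell^2$-neighborhoods of $[0,q/3]$ and $[q,4q/3]$ then each carry probability $N^{-o(1)}$. They are at least $q/2$ apart, so $\sum|n-n_c|p_n\ge N^{1-o(1)}$. Exactly half of this sum comes from $n>n_c$. The Cauchy-Schwarz inequality gives $\xi\ge N^{1-o(1)}$.

**The exponent $s$.** For quadratic $\gamma$ and $p>0$, Aistleitner and Borda proved that
$$\sum_{n<q}P_n^p\asymp q^{\tau_p},\qquad P_nP_{q-1-n}\asymp q\quad(0\le n<q).$$
See Theorem 1 and Propositions 2 and 3 of Ref. [15]. In the edge class $a_n=P_n^{-2}$, so $S_2(N)\asymp N^{\tau_4-4}$ and $S_4(N)\asymp N^{\tau_8-8}$. This gives Eq. (11) and completes the proof of the theorem. ∎

For the golden mean, $s$ is strictly positive. Indeed $\inf_nP_n>0$ [16] gives $S_4\le CS_2$, while $P_q\asymp1$ makes $S_2$ unbounded. Hence $s\ge\tau_4-4>0$.

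A rough estimate connects Eq. (11) to the fitted value $0.1197$. Along the Fibonacci numbers, $P_q\to2.407\ldots$ [17]. Replacing $P_n$ by one such factor for each term in the Zeckendorf expansion of $n$ gives $s\approx0.117$. This approximation is uncontrolled and plays no part in the proof.

## IV. Summary

We have proved the Kibble-Zurek power laws for the non-reciprocal AA chain under two linear ramps. The exponent $\nu=1$ is common to both classes of states. The frozen length is $R^{-1/3+o(1)}$ for the ground state and $R^{-1/2+o(1)}$ for typical excited states. The ground-state exponent $s=2\tau_4-\tau_8$ depends only on $\gamma$.

These results need not conflict with the data of Ref. [5]. One excited state tested there is the third from the end of the spectrum, and the other lies at a band boundary. We expect such states to show edge behavior at the sizes simulated. A state far from all large gaps should reveal the exponent $1/2$.

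The theorem has three limits.

- It fixes exponents on the infinite chain, and does not give a scaling function.
- For the ramp of $g$, it concerns the adiabatic solution. An abrupt start from the bare eigenstate differs from that solution by $O(R)$, and we have not controlled this difference up to the critical point.
- The ramp of $\lambda$ is solved only for $J_L=0$. We expect the same exponents for $J_L>0$, but have not proved this.
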